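\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sW}{{\mathscr{W}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A Gaussian LDT for Continuum Anderson Models]{A Gaussian Large Deviation Theorem for Continuum Anderson Models, with No Exceptional Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

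\begin{abstract}
We prove a Large Deviation Theorem for 1D continuum Anderson models that has the optimal rate $e^{-c\eps^2 n}$ and is uniform on every compact set of energies. No exceptional set is removed, and no nontriviality condition is imposed. The main tool is a concentration inequality for random products in $\SL(2,\bbC)$ whose constants involve neither irreducibility nor positivity of the Lyapunov exponent. We also obtain a uniform modulus of continuity for the exponent, and we determine which of the deviation estimates extend to half-lines of energies.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
A continuum Anderson model can have energies at which the disorder seems to disappear.

At such an energy the transfer matrices may commute, or share an eigenvector, or permute two lines. The Lyapunov exponent may then vanish, although it need not \cite{DSSb}. The usual remedy is to stay away from these energies. Is this necessary for the large deviation estimates on which localization proofs rest? Must the constants deteriorate as one approaches an exceptional energy?

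Damanik--Sims--Stolz \cite{DSS} showed that the exceptional energies of the standard continuum model form a discrete set. Bucaj--Damanik--Fillman--Gerbuz--VandenBoom--Wang--Zhang \cite{B2} extended this to random concatenations of $L^2$ potentials. Assuming that two of the building blocks do not commute under concatenation, they found a discrete set $D\subset\bbR$ off which the exponent is positive. Using \cite{B1}, they deduced a Large Deviation Theorem (LDT) on compact sets $K\subset\bbR\setminus D$, with an unspecified rate $\eta(\eps,K)$.

The set $D$ enters their LDT because the uniform exponential estimates for random matrix products require some form of irreducibility. This applies to the work of Le Page \cite{LP} and to the subgaussian inequalities of Aoun--Sert \cite{AS}. Less is known without irreducibility. For a fixed law with simple top exponent, Barrientos--Malicet \cite{BM} recently obtained a Hoeffding-type bound. The closest result that is uniform in the law is due to Duarte--Klein \cite{DK}. Near a finitely supported two-dimensional cocycle with simple exponents, they prove subexponential deviation bounds and weak-H\"older continuity of the exponent. Tall--Viana \cite{TV} proved H\"older and log-H\"older estimates that are pointwise, meaning that one of the two laws is held fixed; see \cite{Ba,LV} for higher dimensions.

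We show that the set $D$ can be dropped from the LDT, and that the rate is Gaussian, whether or not the exponent vanishes. For finitely supported laws on $\SL(2,\bbC)$, our constants depend only on the largest norm and the smallest weight. In particular, for perturbations of the matrices, the subexponential and weak-H\"older estimates of \cite{DK} become Gaussian and H\"older estimates.

\subsection{Main Results}
Fix $\ell_{\max}>0$ and let
\[
\sW=\bigcup_{0<s\le \ell_{\max}}L^1([0,s),\bbR).
\]
Write $\ell(w)=s$ if $w\in L^1[0,s)$. The map $w\mapsto(\ell(w),w)\in\bbR\times L^1(\bbR)$ gives $\sW$ a Borel structure. Let $\widetilde\mu$ be a probability measure on $\sW$. Our only standing assumption is
\begin{equation}\label{Bd}\tag{Bd}
\widetilde\mu\text{-}\mathrm{ess}\sup\|w\|_{L^1}<\infty .
\end{equation}
This includes all the models of \cite{B2}. Put $\mu=\widetilde\mu^{\bbZ}$. For $\omega\in\sW^\bbZ$, the potential of $H_\omega=-\partial_x^2+V_\omega$ is the concatenation of the blocks $\omega_n$.

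For $E\in\bbC$, let $A^E(w)\in\SL(2,\bbC)$ carry $(\psi,\psi')$ from $0$ to $\ell(w)$ along solutions of $-\psi''+w\psi=E\psi$. Set
\[
A_n^E(\omega)=A^E(\omega_{n-1})\cdots A^E(\omega_0),\qquad
L(E)=\lim_{n\to\infty}\frac1n\int\log\|A_n^E(\omega)\|\,d\mu(\omega).
\]

\begin{theorem}\label{t:main}
Assume \eqref{Bd}. For every compact set $K\subset\bbC$ there are $C,c>0$ such that
\begin{equation}\label{e:LDT}
\mu\left\{\omega:\left|\frac1n\log\|A_n^E(\omega)\|-L(E)\right|\ge\eps\right\}\le Ce^{-c\eps^2n}
\end{equation}
for all $E\in K$, $n\ge1$, and $\eps>0$. Moreover, for $E,E'\in K$ with $0<|E-E'|\le 1/2$,
\begin{equation}\label{e:modE}
|L(E)-L(E')|\le C\,\frac{|E-E'|^{cL(E)}}{\log(1/|E-E'|)}.
\end{equation}
\end{theorem}

The order $\eps^2$ is optimal, as an example at the end of the paper shows. By \eqref{e:modE}, $L$ is H\"older continuous on every compact set on which it is positive, even if that set meets $D$. We leave the positivity statement of \cite{B2} as it is, since $L$ can have zeros \cite{DSSb}.

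It remains to ask whether $K$ must be compact. At high energy the norm has to be rescaled, since even for the zero potential $\|A_n^E\|$ is unbounded in $E$. We use the Pr\"ufer scaling
\[
\|A\|_E=\|S_EAS_E^{-1}\|,\qquad S_E=\diag\big(\max(E,1)^{1/2},1\big).
\]

\begin{theorem}\label{t:high}
Assume \eqref{Bd}, fix $E_-\in\bbR$, and replace $\|\cdot\|$ by $\|\cdot\|_E$ in \eqref{e:LDT}.
\begin{enumerate}
\item[(a)] For each $\eps>0$ there are $C,\eta>0$ such that the left side of \eqref{e:LDT} is at most $Ce^{-\eta n}$ for all $n\ge1$ and all $E\ge E_-$.
\item[(b)] If $\widetilde\mu$ is finitely supported, then \eqref{e:LDT} holds on $[E_-,\infty)$ with a single pair $C,c$.
\item[(c)] There is a countably supported $\widetilde\mu$ satisfying \eqref{Bd} for which the conclusion of {\rm(b)} fails.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems}

\subsection{A Uniform Concentration Inequality}
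Let $\nu$ be a probability measure on $\SL(2,\bbC)$ and let $M\ge2$. We call $\nu$ \emph{$M$-regular} if $\|g\|\le M$ on $\supp\nu$ and
\[
\max_{\supp\nu}|Q|\le M\int|Q|\,d\nu
\]
for every complex polynomial $Q$ of degree at most two in the matrix entries. The second condition is invariant under conjugation. It holds whenever $\nu$ is finitely supported with weights at least $1/M$. We use it only through its immediate consequence
\begin{equation}\label{e:reg}
\nu\{|Q|>\rho\}\le\frac1{2M}\quad\Longrightarrow\quad\max_{\supp\nu}|Q|\le2M\rho .
\end{equation}

Let $g,g_1,g_2,\dots$ be independent with law $\nu$, and write
\[
Z_{k,n}=g_n\cdots g_{k+1},\qquad Z_n=Z_{0,n},\qquad u_n=\bbE\log\|Z_n\|,\qquad L=\lim_n\frac{u_n}n=\inf_n\frac{u_n}n.
\]

\begin{theorem}\label{t:matrix}
There are $C,c>0$, depending only on $M$, such that every $M$-regular $\nu$ satisfies
\begin{equation}\label{e:mgf}
\bbE\|Z_n\|^s\le C\exp(nsL+Cns^2)
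\end{equation}
for all $n\ge1$ and $s\in\bbR$. Consequently,
\begin{equation}\label{e:tail}
\Pr\big(\big|\log\|Z_n\|-nL\big|\ge t\big)\le Ce^{-ct^2/n}\qquad(t>0).
\end{equation}
\end{theorem}

Here is the plan. Let $e^{-N}$ measure how close $\nu$ is to preserving a line or a pair of lines. For $s\gtrsim1/N$ we compare the product with a scalar random walk. For $|s|\lesssim1/N$ we use contraction on projective space, which gives \eqref{e:mgf} with $Cns^2$ replaced by $CLNns^2$. This suffices if $LN$ is bounded. If $LN$ is large, a change of basis lets us use contraction at scale $1/L$ in place of $N$. The idea of comparing with a diagonal cocycle at short scales and using irreducibility at long scales appears in \cite{DK}.

Until Section~\ref{s:schr}, $\nu$ is $M$-regular. Unless stated otherwise, the constants $C,c>0$, the constants in $O(\cdot)$, and the meaning of ``large'' depend only on $M$.

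We represent points of $\bbC\bbP^1$ by unit vectors and use the metric $d(x,y)=|\det(x,y)|$, with closed balls $\cB(x,r)$. Every $h\in\SL(2,\bbC)$ satisfies $\|h\|^{-1}\le\|hx\|\le\|h\|=\|h^{-1}\|$ and
\begin{gather}
d(hx,hy)=\frac{d(x,y)}{\|hx\|\,\|hy\|},\qquad
\big|\log\|hx\|-\log\|hy\|\big|\le\log\big(1+\|h\|^2d(x,y)\big),\label{e:dist}\\
\|hx\|\ge\|h\|\,d(x,y_h),\label{e:sing}
\end{gather}
where $y_h$ is a least expanded direction of $h$. Put $\Phi_n(x)=\bbE\log\|Z_nx\|$.

We measure degeneracy as follows.
\begin{itemize}
\item An \emph{$R$-point} is an $x$ with $d(gx,x)\le e^{-R}$ for all $g\in\supp\nu$. Its \emph{drift} is $\lambda(x)=\Phi_1(x)$.
\item An \emph{$R$-pair} consists of points $x\ne y$ such that, with $\rho=e^{-R}d(x,y)$, every $g\in\supp\nu$ satisfies
\[
d(gx,x),\,d(gy,y)\le\rho\qquad\text{or}\qquad d(gx,y),\,d(gy,x)\le\rho,
\]
and the second alternative, a \emph{swap}, has probability at least $1/(4M)$.
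\end{itemize}
Both properties persist when $R$ decreases.

Suppose $x$ is an $R$-point and $R$ is large. Take a unitary $U$ with $Ue_1=x$ and put $P=U\diag(e^{R/4},e^{-R/4})$. Then $\hat g=P^{-1}gP$ has diagonal entries of modulus at most $M$, and
\begin{equation}\label{e:normal}
|\hat g_{12}|,|\hat g_{21}|\le Me^{-R/2},\qquad
|\hat g_{11}|=\|gx\|+O(e^{-R}),\qquad
|\hat g_{22}|=\|gx\|^{-1}+O(e^{-R}).
\end{equation}

\begin{lemma}\label{l:near}
Let $R$ be large.
\begin{enumerate}
\item[(a)] Suppose there is an $R$-point $x$ and put $\lambda=|\lambda(x)|$, or suppose there is an $R$-pair and put $\lambda=0$. Then, for all $n$,
\[
\bbE\|Z_n\|^{1/R}\le C\exp(n\lambda/R+Cn/R^2).
\]
In particular, $L\le\lambda+C/R$.
\item[(b)] Let $x$ be an $R$-point with $\lambda(x)\ge0$, and let $n\le R^2$. Outside an event of probability at most $Cn/R^2$, we have $\log\|Z_ny\|\ge n\lambda(x)-R$ for all $y\in\cB(x,e^{-R})$.
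\item[(c)] If $x$ is any $R$-point and $n\le cR^2$, then $\Pr\big(\log\|Z_n\|\ge n|\lambda(x)|-R\big)\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an $R$-pair $x,y$, \eqref{e:dist} gives $\|gx\|\,\|gy\|=1+O(e^{-R})$. If $d(x,y)\le e^{-R}/2$, then $x$ is an $R$-point, and its drift is $O(e^{-R})$ by \eqref{e:dist}. This situation is therefore covered by the case of a point. For any other pair we pass to the basis $x,y$. For a point we use \eqref{e:normal}.

In both cases the change of basis alters norms by a factor of at most $4e^R$, and $g_j$ becomes $h_j+O(e^{-R/2})$. Here $h_j$ is antidiagonal for a swap and diagonal otherwise, and
\[
\|h_je_1\|=e^{X_j},\qquad\|h_je_2\|=e^{-X_j},\qquad X_j=\log\|g_jx\|.
\]
Let $\xi_k=1$ if the number of swaps among the first $k$ steps is even, and $\xi_k=-1$ otherwise. With $W_k=\sum_{j\le k}\xi_{j-1}X_j$, we have $\|h_k\cdots h_{j+1}\|=e^{|W_k-W_j|}$.

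For a point, put $Y_k=W_k-k\lambda(x)$, which is a martingale. For a pair with swap probability $q$, put $Y_k=W_k$; then $Y_k+(\xi_k-1)\bbE X_1/(2q)$ is a martingale. Both martingales have increments $O(1)$. By Doob's inequality, the stopping time $\tau=\min\{k:|Y_k|>R/10\}$ satisfies
\begin{equation}\label{e:tau}
\Pr(\tau\le n)\le Cn/R^2.
\end{equation}

For $j\le k\le\tau$ we have $\|h_k\cdots h_{j+1}\|\le e^{(k-j)\lambda+R/4}$. Expanding the product according to the positions of the error terms gives, for $k\le\min(\tau,R^2)$,
\[
\|Z_k\|\le4e^R\,e^{k\lambda+R/4}\big(1+Ce^{-R/4}\big)^k\le e^{k\lambda+2R}.
\]
Let $F_k=\bbE(e^{-k\lambda}\|Z_k\|)^{1/R}$, $l=\lfloor cR^2\rfloor$, and $F=\max_{k\le l}F_k$. Splitting the product at $\tau$ shows that $F\le e^2+e^2\Pr(\tau\le l)F$. For small $c$, \eqref{e:tau} gives $F\le2e^2$. Since $F_n$ is submultiplicative, $F_n\le(2e^2)^{1+n/l}$, which is the claim. The bound on $L$ follows from Jensen's inequality.

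(b) We work on the event $\tau>n$. There, every sum of consecutive $X_j$ with $j\le n$ is at least $-R/5$. By \eqref{e:dist}, the distances $d_k=d(Z_ky,x)$ satisfy
\[
d_k\le e^{-R}+d_{k-1}\exp(-2X_k+M^2d_{k-1}).
\]
If $d_0,\dots,d_{k-1}\le e^{-R/2}$, iterating this gives $d_k\le2(R^2+1)e^{-3R/5}\le e^{-R/2}$. Hence $d_k\le e^{-R/2}$ for all $k\le n$, and
\[
\log\|Z_ny\|\ge\sum_{j\le n}X_j-nM^2e^{-R/2}\ge n\lambda(x)-R.
\]

(c) This follows from (b) if $\lambda(x)\ge0$, and it is trivial if $|\lambda(x)|\le1/R$. Otherwise $x$ is an $(R/2)$-point for the law of $g^{-1}$, with drift $|\lambda(x)|+O(e^{-R})>0$. Apply (b) to that law, and note that $\|g_n^{-1}\cdots g_1^{-1}\|$ has the same distribution as $\|Z_n\|$.
\end{proof}

Call a measure $\sigma$ on $\bbC\bbP^1$ \emph{$\eps$-stationary} if its mass is at most one and $\sigma(S)\le\bbE\,\sigma(g^{-1}S)+\eps$ for all Borel sets $S$. The next lemma is a quantitative form of Furstenberg's argument on atoms of maximal mass \cite{F}. The threshold $2/5$ exceeds $1/3$, so at most two such atoms can occur. It is also less than $1/2$, which will be enough for expansion.

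\begin{lemma}\label{l:atoms}
There are $\eps_0>0$ and $B\ge1$, depending only on $M$, with the following property. Let $R$ be large, let $\sigma$ be $\eps_0$-stationary, and suppose that some ball of radius $e^{-BR}$ has mass at least $2/5$. Then there is an $R$-pair, or there is an $R$-point within distance $e^{-R}$ of $\supp\sigma$.
\end{lemma}

\begin{proof}
Put $\theta=1/(200M)$, $\eps_0=\theta/(6M)$, $J=\lceil1/\eps_0\rceil$, and $B=2J+2$. Let $m(r)=\sup_z\sigma(\cB(z,r))$. Among the radii $r=e^{-2jR}$, $2\le j\le J+1$, there is one with $m(e^{2R}r)-m(r)\le\eps_0$. Fix it, put $a=m(e^{2R}r)\ge2/5$, and choose $x$ with $\sigma(\cB(x,r))\ge a-2\eps_0$.

Since $g^{-1}$ is $M^2$-Lipschitz, for all $z$ and $\rho$ we have
\begin{equation}\label{e:balls}
\bbE\,\sigma(\cB(g^{-1}z,M^2\rho))\ge\sigma(\cB(z,\rho))-\eps_0.
\end{equation}
Balls of radius at most $M^4r$ have mass at most $a$. Markov's inequality therefore gives
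\begin{equation}\label{e:markov}
\Pr\big(\sigma(\cB(g^{-1}x,M^2r))<a-\theta\big)\le3\eps_0/\theta=1/(2M).
\end{equation}

Let $r'=2M^4r$. Suppose first that $\Pr(d(g^{-1}x,x)>r')\le1/(2M)$. The entries of $g^{-1}$ are linear in those of $g$, so \eqref{e:reg} applies to $\det(g^{-1}x,x)=\det(x,gx)$. It shows that $d(gx,x)=O(r)$ on $\supp\nu$. Thus $x$ is an $R$-point, and it lies within $r$ of $\supp\sigma$.

Suppose now that $\Pr(d(g^{-1}x,x)>r')>1/(2M)$. By \eqref{e:markov}, there is $y$ with $d(x,y)>r'$ and $\sigma(\cB(y,M^2r))\ge a-\theta$. The balls of radius $M^2r$ about $x$ and $y$ are disjoint, and their total mass is at least $2a-2\theta>\max(a,2/3)$. It follows that $d(x,y)\ge e^{2R}r/2$. It also follows that any ball of radius $M^4r$ and mass at least $1/3$ is centered within $r'$ of $\{x,y\}$.

For $z\in\{x,y\}$, \eqref{e:balls} and Markov's inequality now yield
\begin{equation}\label{e:twopoints}
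\Pr\big(d(g^{-1}z,\{x,y\})>r'\big)\le\frac{\theta+\eps_0}{a-1/3}\le\frac1{4M}.
\end{equation}
Apply \eqref{e:reg} to $\det(g^{-1}z,x)\det(g^{-1}z,y)$. On all of $\supp\nu$ we obtain
\[
d(g^{-1}z,x)\,d(g^{-1}z,y)=O\big(r\,d(x,y)\big).
\]
One factor is at least $d(x,y)/2$, so the other is $O(r)=O(e^{-2R}d(x,y))$. Moreover, $d(g^{-1}x,g^{-1}y)\ge M^{-2}d(x,y)$. Hence $g^{-1}$, and therefore $g$, fixes or swaps $x$ and $y$ up to an error $O(r)\le e^{-R}d(x,y)$. By our assumption and \eqref{e:twopoints}, a swap has probability at least $1/(2M)-1/(4M)$. Thus $x,y$ is an $R$-pair.
\end{proof}

The following is the Ottaviani and Hoffmann-J\o rgensen stopping argument, applied to products.

\begin{lemma}\label{l:exp}
If $U\ge1$ and $u_k\le U$ for all $k\le n$, then $\bbE\|Z_k\|^{c/U}\le2$ for all $k\le n$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $k$ with $\log\|Z_k\|>6U$. Given $\tau=j\le n$, with probability at least $1/2$ we have $\log\|Z_{j,n}\|\le2U$, and then $\log\|Z_n\|\ge4U$. The last event has probability at most $1/4$, so $\Pr(\tau\le n)\le1/2$. Restarting at $\tau$ repeatedly gives
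\[
\Pr\Big(\max_{k\le n}\log\|Z_k\|>j(6U+\log M)\Big)\le2^{-j},
\]
which implies the claim.
\end{proof}

We next combine the averaging argument of Furstenberg--Kifer \cite{FK}, the contraction argument of Le Page \cite{LP}, and a martingale decomposition as in \cite{AS}. What matters here is the dependence on the scale $R$.

\begin{lemma}\label{l:contract}
Let $\eps>0$ and $\Lambda,R\ge1$. Suppose there is $l\ge1$ such that $u_k\le\Lambda R$ for $k\le l$, and $\int\Phi_l\,d\sigma\ge R$ for every $\eps$-stationary probability measure $\sigma$. Then, with constants depending only on $M,\Lambda,\eps$,
\[
\bbE\|Z_nx\|^s\le C\exp(nsL+CLR\,ns^2)\qquad(|s|\le c/R)
\]
for all $n$ and all unit vectors $x$. The same bound holds for $\bbE\|Z_n\|^s$.
\end{lemma}

\begin{proof}
Put $J=\lceil1/\eps+2\Lambda+1\rceil$ and $m=Jl$. For any $x$, the average $\sigma$ of the laws of the directions $Z_kx$, $0\le k<m$, is $(1/m)$-stationary. Therefore
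\[
R\le\int\Phi_l\,d\sigma=\frac1m\sum_{k=0}^{l-1}\big(\Phi_{m+k}(x)-\Phi_k(x)\big)\le\frac{\Phi_m(x)+2\Lambda R}{J}.
\]
Thus $\Phi_m\ge R$ everywhere. Iteration gives $u_{jm}\ge\Phi_{jm}\ge jR$, while subadditivity gives $u_k\le J\Lambda R$ for $k\le m$. Together with Lemma~\ref{l:exp}, this yields
\begin{equation}\label{e:block}
R\le mL\le CR,\qquad\bbE\|Z_k\|^{c/R}\le2\quad(k\le m).
\end{equation}

Let $\alpha\le1$ be a sufficiently small constant multiple of $1/R$. Taylor's formula and \eqref{e:block} give
\[
\bbE\|Z_mx\|^{-2\alpha}\le1-2\alpha R+C\alpha^2R^2\le1-c.
\]
By \eqref{e:dist} and Cauchy--Schwarz, $\bbE\,d(Z_mx,Z_my)^\alpha\le(1-c)\,d(x,y)^\alpha$. By \eqref{e:dist} and the inequality $\log(1+t)\le t^\alpha/\alpha$, we also have $|\Phi_m(x)-\Phi_m(y)|\le CR\,d(x,y)^\alpha$. Since $\Phi_{jm}(x)=\sum_{i<j}\bbE\,\Phi_m(Z_{im}x)$, summing a geometric series shows that
\[
\max\Phi_{jm}-\min\Phi_{jm}\le CR\qquad\text{for all }j.
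\]

For all $i,k$ we have $i\min\Phi_k\le\Phi_{ik}\le i\max\Phi_k$. Integrating the logarithm of \eqref{e:sing} against the uniform measure shows that $u_n-C\le\max\Phi_n\le u_n$. Letting $i\to\infty$, we find $\min\Phi_k\le kL\le\max\Phi_k$. Hence
\begin{equation}\label{e:center}
|\Phi_{jm}(x)-jmL|\le CR\qquad\text{for all }j,x.
\end{equation}

For $n=jm$, consider the martingale
\[
\bbE\big[\log\|Z_nx\|\;\big|\;g_1,\dots,g_{im}\big]=\log\|Z_{im}x\|+\Phi_{(j-i)m}(Z_{im}x),\qquad0\le i\le j.
\]
By \eqref{e:block} and \eqref{e:center}, its $i$th increment has modulus at most $\log\|Z_{(i-1)m,im}\|+CR$. By \eqref{e:block} and Taylor's formula, the conditional moment generating function of this increment is at most $e^{CR^2s^2}$ for $|s|\le c/R$. The martingale starts at $nL+O(R)$, and $jR^2\le nLR$ by \eqref{e:block}. This proves the bound when $m$ divides $n$. By \eqref{e:block}, a final incomplete block costs only a constant factor.

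For the operator norm, use $\|Z_ne_1\|\le\|Z_n\|\le\sqrt2\max_i\|Z_ne_i\|$.
\end{proof}

\begin{prop}\label{p:far}
If $R$ is large and there is no $R$-point and no $R$-pair, then
\[
\bbE\|Z_n\|^s\le C\exp(nsL+CLR\,ns^2)\qquad(|s|\le c/R).
\]
\end{prop}

\begin{proof}
If $u_k<5(B+1)R$ for every $k$, then $L=0$ and Lemma~\ref{l:exp} gives the result. Otherwise let $l$ be the first index with $u_l\ge5(B+1)R$. Then $u_k\le CR$ for $k\le l$.

Let $\sigma$ be an $\eps_0$-stationary probability measure. By Lemma~\ref{l:atoms} and \eqref{e:sing}, we have $\log\|Z_lx\|\ge\log\|Z_l\|-BR$ outside a set of $\sigma$-measure at most $2/5$. On that set we still have $\log\|Z_lx\|\ge-\log\|Z_l\|$. Thus $\int\Phi_l\,d\sigma\ge u_l/5-BR\ge R$, and Lemma~\ref{l:contract} applies.
\end{proof}

The factor $LR$ is too large near a reducible law with positive exponent. The next proposition removes it. We magnify a neighborhood of the best candidate for a contracted invariant line, until no line there is nearly invariant.

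\begin{prop}\label{p:zoom}
There is $\Gamma=\Gamma(M)$ with the following property. If there is an $N$-point but no $2N$-point, and $LN\ge\Gamma$, then \eqref{e:mgf} holds for $-cL\le s\le c/N$.
\end{prop}

\begin{proof}
Put $T=\Gamma/(100L)$, so that $T\le N/100$. Since $L\le\log M$, we can make $T$ and $N$ as large as we wish by increasing $\Gamma$. We will choose a large constant $\Lambda$ first and $\Gamma$ afterwards. The other constants in Steps 1--3 depend on neither.

\emph{Step 1: Change of basis.} Let $x$ be an $N$-point, and conjugate as in \eqref{e:normal} with $R=N$. Interchanging the coordinates if necessary, we may assume $\bbE\log|\hat g_{11}|=|\lambda(x)|+O(e^{-N})$. For $z\in\bbC$ and $v=(z,1)^{\top}$, put
\[
\beta(z)=\max_{g\in\supp\nu}|\det(\hat gv,v)|=\max_{g\in\supp\nu}\big|\hat g_{12}+(\hat g_{11}-\hat g_{22})z-\hat g_{21}z^2\big|.
\]
We have $\beta(0)\le1$. Since $\nu$ has no $2N$-point, $\beta(z)\ge M^{-1}e^{-5N/2}\ge e^{-3N}$ for all $z$. Let $z_0$ minimize $\beta(z)\exp(e^{-N/8}|z|)$ over $\bbC$, and put $\kappa=\beta(z_0)$. Then
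\begin{equation}\label{e:min}
e^{-3N}\le\kappa\le1,\qquad|z_0|\le3Ne^{N/8},\qquad\beta(z_0+\kappa z)\ge\kappa/e\quad\text{for }|z|\le e^{N/8}.
\end{equation}
A further conjugation by $\left[\begin{smallmatrix}\kappa&z_0\\0&1\end{smallmatrix}\right]$ gives
\[
\tilde g=P^{-1}gP=\begin{bmatrix}\hat g_{11}-\hat g_{21}z_0&\kappa^{-1}\big(\hat g_{12}+(\hat g_{11}-\hat g_{22})z_0-\hat g_{21}z_0^2\big)\\ \kappa\hat g_{21}&\hat g_{22}+\hat g_{21}z_0\end{bmatrix},
\]
where the total change of basis $P$ satisfies $\|P\|\,\|P^{-1}\|\le e^{5N}$.

The upper right entry has modulus at most $1$, and $\hat g_{21}z_0=O(e^{-N/4})$. Hence the law of $\tilde g$ is $2M$-regular. For this law, $e_1$ is an $(N/3)$-point. By Lemma~\ref{l:near}(a), its drift $\lambda$ satisfies
\[
\lambda=|\lambda(x)|+O(e^{-N/4})\ge L-C/N\ge L/2.
\]
In Steps 2 and 3 all notation refers to the law of $\tilde g$, whose exponent is still $L$. In particular, $\eps_0$ and $B$ are the constants of Lemma~\ref{l:atoms} for $2M$.

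\emph{Step 2: No concentration away from $e_1$.} For $v=(z,1)^\top$ we have $\max|\det(\tilde gv,v)|=\beta(z_0+\kappa z)/\kappa$, and the direction of $v$ has distance $1/\|v\|$ from $e_1$. Thus \eqref{e:min} gives
\[
\max_{\tilde g}d(\tilde gy,y)\ge\frac{d(y,e_1)^2}{6M}\qquad\text{if }d(y,e_1)\ge e^{-N/8}.
\]
So every $10T$-point lies within $e^{-3T}$ of $e_1$. There is no $10T$-pair, since Lemma~\ref{l:near}(a) would then give $\Gamma/100=LT\le C$.

Let $\sigma$ be an $(\eps_0/2)$-stationary probability measure. As $T$ is large, there is $\rho\in[e^{-2T},e^{-T}]$ such that
\[
\sigma\{y:\rho/(8M^2)\le d(y,e_1)<\rho\}\le\eps_0/2.
\]
Let $\sigma'$ be the restriction of $\sigma$ to $\{y:d(y,e_1)\ge\rho\}$. We have $d(\tilde gy,e_1)\le4M^2d(y,e_1)+\rho/2$, so $d(\tilde gy,e_1)\ge\rho$ forces $d(y,e_1)\ge\rho/(8M^2)$. Therefore $\sigma'$ is $\eps_0$-stationary. By Lemma~\ref{l:atoms} with $R=10T$, every ball of radius $e^{-10BT}$ has $\sigma'$-mass less than $2/5$.

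\emph{Step 3: Expansion at scale $T$.} Put $l=\lceil\Lambda T/\lambda\rceil$. Then $l\le400\Lambda T^2/\Gamma\le T^2$. Apply Lemma~\ref{l:near} to the $T$-point $e_1$. Part (a) gives $\bbE\|Z_k\|^{1/T}\le Ce^\Lambda$ for $k\le l$. Hence $\Pr(\log\|Z_k\|>(\Lambda+C+t)T)\le e^{-t}$ for $t\ge0$, and
\begin{equation}\label{e:L2}
u_k\le\big(\bbE\log^2\|Z_k\|\big)^{1/2}\le(\Lambda+C)T\qquad(k\le l).
\end{equation}
Once $\Gamma/\Lambda$ is large, part (b) gives an event of probability at least $0.99$ on which $\log\|Z_ly\|\ge(\Lambda-1)T$ for all $y\in\cB(e_1,e^{-T})$. On this event $\log\|Z_l\|\ge(\Lambda-1)T$ as well. Then \eqref{e:sing} and Step 2 show that
\[
\log\|Z_ly\|\ge(\Lambda-1-10B)T
\]
outside a set of $\sigma$-measure at most $2/5$. In all remaining cases we use $\log\|Z_ly\|\ge-\log\|Z_l\|$. By \eqref{e:L2} and Cauchy--Schwarz,
\[
\int\Phi_l\,d\sigma\ge0.99\cdot\tfrac35(\Lambda-1-10B)T-\big(\tfrac25+\tfrac1{10}\big)(\Lambda+C)T\ge T,
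\]
provided $\Lambda$ is large. Fix such a $\Lambda$, and then fix $\Gamma$.

\emph{Step 4: Return to the original basis.} Lemma~\ref{l:contract} applies to the law of $\tilde g$ with $R=T$, and $LT$ is a constant. In the original notation, it bounds both $\bbE\|P^{-1}Z_nPy\|^s$ and $\bbE\|P^{-1}Z_nP\|^s$ by $C\exp(nsL+Cns^2)$ for $|s|\le c/T$. Recall that $1/T=100L/\Gamma\ge1/N$.

For negative $s$, choose a unit vector $y$ with $\|Py\|=\|P^{-1}\|^{-1}$, so that $\|Z_n\|\ge\|P^{-1}Z_nPy\|$. For $0\le s\le c/N$, use $\|Z_n\|\le e^{5N}\|P^{-1}Z_nP\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:matrix}]
Since $1\le\|Z_n\|\le M^n$, for any fixed $c>0$ the estimate \eqref{e:mgf} is trivial when $s\ge c$ or $s\le-cL$. Fix $R_0=R_0(M)$ large enough for all the statements above. If there is no $R_0$-point and no $R_0$-pair, then Proposition~\ref{p:far} completes the proof, because $L\le\log M$.

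Suppose there are $R$-pairs for every $R$. Then Lemma~\ref{l:near}(a) gives $L=0$ and \eqref{e:mgf}.

Suppose there are $R$-points for every $R$. By compactness there is a common eigenvector $x$. Then $\log\|Z_nx\|$ is a sum of bounded i.i.d.\ variables with mean $\lambda(x)$, and $\log\|Z_n\|\ge\big|\log\|Z_nx\|\big|$. Together with Lemma~\ref{l:near}(a), this shows that $L=|\lambda(x)|$. Now Lemma~\ref{l:near}(a) gives \eqref{e:mgf} for $0<s\le1/R_0$, and Hoeffding's lemma gives it for $s<0$.

In the remaining case there is $N\ge R_0$ such that an $N$-point or an $N$-pair exists, but no $2N$-point and no $2N$-pair exists. We first prove \eqref{e:mgf} for all $s\le c/N$. Enlarge $\Gamma$ so that, by Lemma~\ref{l:near}(a), an $N$-pair forces $LN<\Gamma$. If $LN<\Gamma$, then Proposition~\ref{p:far} with $R=2N$ covers $|s|\le c/N$, and $s\le-c/N\le-cL/\Gamma$ lies in the trivial range. If $LN\ge\Gamma$, we use Proposition~\ref{p:zoom} and the trivial range.

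Let $\lambda$ be the number attached to the $N$-point or $N$-pair in Lemma~\ref{l:near}(a). We claim that
\begin{equation}\label{e:drift}
\lambda\le L+C/N.
\end{equation}
For a pair, $\lambda=0$. For a point, take $n=\lfloor cN^2\rfloor$ and $s=c/N$. Lemma~\ref{l:near}(c) and the previous paragraph give
\[
\tfrac12e^{s(n\lambda-N)}\le\bbE\|Z_n\|^s\le C\exp(nsL+Cns^2),
\]
and \eqref{e:drift} follows.

Finally, let $c/N\le s\le1/R_0$ and $R=\min(N,1/s)$. Then $sR\le1$ and $1/N\le1/R\le Cs$. Jensen's inequality, Lemma~\ref{l:near}(a), and \eqref{e:drift} give
\[
\bbE\|Z_n\|^s\le C\exp(ns\lambda+Cns/R)\le C\exp(nsL+Cns^2).
\]
This proves \eqref{e:mgf}. Markov's inequality with $s=\pm t/(2Cn)$ gives \eqref{e:tail}.
\end{proof}

\subsection{A Uniform Modulus of Continuity}

\begin{coro}\label{c:mod}
Let $g,g'$ be random matrices with $M$-regular laws and exponents $L\ge L'$. If $\|g-g'\|\le\delta$ almost surely, where $0<\delta\le1/2$, then
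\[
L-L'\le C\,\frac{\delta^{cL}}{\log(1/\delta)}.
\]
\end{coro}

\begin{proof}
We may assume that $\Delta=\log(1/\delta)$ is large. Form the products $Z$ and $Z'$ from independent copies of $(g,g')$. We first note that
\begin{equation}\label{e:max}
\Pr\big(\log\|Z_{i,k}\|>(k-i)L+t\text{ for some }0\le i<k\le n\big)\le Ce^{-ct^2/n}.
\end{equation}
Indeed, every interval is a disjoint union of dyadic intervals, at most two of each length. Allow an excess of $t(2^j/n)^{1/4}/20$ on each dyadic interval of length $2^j\le n$. These allowances add up to less than $t$. By \eqref{e:tail}, the probability that one of them is exceeded is at most
\[
C\sum_{2^j\le n}\frac n{2^j}\exp\Big(-c\,\frac{t^2}n\Big(\frac n{2^j}\Big)^{1/2}\Big).
\]
This proves \eqref{e:max} for $t^2\ge n$, and the other case is trivial.

Set $t=\Delta/10$. Call the interval $[0,n]$ \emph{good} if the events in \eqref{e:tail} and \eqref{e:max} occur for neither $Z$ nor $Z'$. We use the same term for translates. If $[0,n]$ is good and $n\le\Delta^2$, then telescoping gives
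\[
\|Z_n-Z_n'\|\le n\delta e^{nL+2t}\le n\delta e^{3t}\|Z_n\|\le\delta^{1/2}\|Z_n\|,
\]
and so
\begin{equation}\label{e:close}
\big|\log\|Z_n\|-\log\|Z'_n\|\big|\le2\delta^{1/2}.
\end{equation}
For $n=\lfloor c\Delta^2\rfloor$ with $c$ small, the interval is good with positive probability. Hence $n(L-L')\le2t+1$, so $L-L'\le C/\Delta$. This settles the case of bounded $L\Delta$.

Now let $L\Delta$ be large. Put $m=\lceil\Delta/L\rceil$ and $J=\lceil e^{c_1L\Delta}\rceil$. Then $2m\le\Delta^2$, and an interval of length $m$ or $2m$ is good with probability at least $1-Ce^{-cL\Delta}$. Take $c_1$ small. Then $J\le e^{0.1\Delta}$, and with probability at least $3/4$ all $J$ consecutive intervals of length $m$ in $[0,Jm]$ are good, as are all unions of two neighbors. On this event the matrices $G_i=Z_{(i-1)m,im}$ satisfy
\[
\|G_i\|\ge e^{0.8\Delta},\qquad\|G_{i+1}G_i\|\ge e^{-0.35\Delta}\|G_{i+1}\|\,\|G_i\|.
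\]
In fact they do so with $0.9$ and $0.3$ in place of $0.8$ and $0.35$, so by \eqref{e:close} the displayed bounds also hold for the primed matrices. For both families, the Avalanche Principle of Goldstein--Schlag \cite{GS} takes the form
\begin{equation}\label{e:AP}
\log\|G_J\cdots G_1\|=\sum_{i=1}^{J-1}\log\|G_{i+1}G_i\|-\sum_{i=2}^{J-1}\log\|G_i\|+O(1).
\end{equation}

To check this directly, write $G_i/\|G_i\|=a_ib_i^*+O(e^{-1.6\Delta})$ with unit vectors $a_i,b_i$. The number $\theta_i=|b_{i+1}^*a_i|$ equals $\|G_{i+1}G_i\|/(\|G_{i+1}\|\,\|G_i\|)$ up to $O(e^{-1.6\Delta})$, so $\theta_i\ge e^{-0.4\Delta}$. When the normalized product is expanded, each error factor removes at most two of the $\theta_i$. Its norm is therefore $(1+O(Je^{-0.8\Delta}))\prod_i\theta_i$, which gives \eqref{e:AP}.

By \eqref{e:close} and \eqref{e:AP}, $\log\|Z_{Jm}\|-\log\|Z'_{Jm}\|=O(1)$ with probability at least $3/4$. By \eqref{e:tail}, with probability at least $1/2$ the two logarithms are within $C\sqrt{Jm}$ of $JmL$ and $JmL'$, respectively. Thus
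\[
L-L'\le\frac C{\sqrt{Jm}}\le\frac{C\sqrt{L\Delta}\,e^{-c_1L\Delta/2}}\Delta\le\frac{Ce^{-cL\Delta}}\Delta.\qedhere
\]
\end{proof}

The resulting bound $C/\log(1/\delta)$ is optimal for this class of laws; see \cite{GG,DMSS} for precise asymptotics of this type. For a quick example, take $(1-\delta^2)^{-1/2}\left[\begin{smallmatrix}a&\delta\\ \delta&1/a\end{smallmatrix}\right]$ with $a=2^{\pm1}$ equally likely. The exponent vanishes at $\delta=0$. For $0<\delta\le1/2$ the entries are positive, so we may bound a product from below by a single term of its expansion. In each run of $n+1$ steps, use one step to choose a coordinate and then follow the larger diagonal product. The exponent is thus at least $(c\sqrt n-\log(1/\delta))/(n+1)$, which is of order $1/\log(1/\delta)$ for a suitable $n$.

\subsection{Proof of Theorems~\ref{t:main} and \ref{t:high}}\label{s:schr}
Let $\nu_E$ be the pushforward of $\widetilde\mu$ under $A^E$. It remains to check that these laws are regular uniformly in $E$. This is where analyticity in a single parameter is used.

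\begin{lemma}\label{l:analytic}
Assume \eqref{Bd}. For every compact $K\subset\bbC$ there is $M$ such that $\nu_E$ is $M$-regular for all $E\in K$.
\end{lemma}

\begin{proof}
Gronwall's inequality gives $\|A^E(w)\|\le\exp(\ell_{\max}(1+|E|)+\|w\|_{L^1})$, which is the required norm bound. Each $A^E(w)$ is entire in $E$. By Cauchy's estimates, $E\mapsto Q\circ A^E$ is then entire with values in $L^\infty(\widetilde\mu)$, for every polynomial $Q$. Let
\[
V_E=\{Q\circ A^E:\deg Q\le2\}\subset L^\infty(\widetilde\mu).
\]
We must bound $\|f\|_\infty/\|f\|_1$ on $V_E\setminus\{0\}$. For a single energy this is possible because $V_E$ is finite-dimensional. By compactness, it suffices to find a uniform bound in a punctured neighborhood of each $E_0$.

Let $r=\max_E\dim V_E$. Choose functions $F_j(E)=Q_j\circ A^E\in V_E$ and bounded functionals $\phi_i$ on $L^\infty(\widetilde\mu)$, $1\le i,j\le r$, such that $W(E)=\det[\phi_i(F_j(E))]$ does not vanish identically. The $F_j(E)$ form a basis of $V_E$ in a punctured neighborhood of $E_0$.

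Suppose $\sum_jc_jF_j(E_0)=0$ with, say, $c_1\neq0$. Replace $F_1$ by the entire function $\sum_jc_jF_j(E)/(E-E_0)$. This preserves the span for $E\ne E_0$, and it lowers the order of vanishing of $W$ at $E_0$ by one. After finitely many such steps the $F_j(E_0)$ are linearly independent. By continuity, both the $L^1$ norm and the $L^\infty$ norm of $\sum_jc_jF_j(E)$ are then comparable to $\max_j|c_j|$, uniformly for $E$ near $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:analytic} and \eqref{e:tail} with $t=\eps n$ give \eqref{e:LDT}. By Cauchy's estimates, $\|A^E(w)-A^{E'}(w)\|\le C|E-E'|$ for $E,E'\in K$ and $\widetilde\mu$-a.e.\ $w$. Hence Corollary~\ref{c:mod} gives \eqref{e:modE} for small $|E-E'|$. For the other pairs, \eqref{e:modE} follows from the boundedness of $L$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}]
Let $b$ be the essential supremum in \eqref{Bd}. For $E=k^2$ with $k\ge1$, the vector $(k\psi,\psi')$ solves a linear system whose matrix is skew-symmetric up to a term of norm $|w|/k$. Hence
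\begin{equation}\label{e:prufer}
\|A^E(w)\|_E\le e^{b/k}\qquad\text{for $\widetilde\mu$-a.e.\ }w.
\end{equation}

(a) If $k>b/\eps$, then $\frac1n\log\|A_n^E\|_E$ and $L(E)$ both lie in $[0,\eps)$ almost surely, so the deviation set is null. The remaining energies lie in a compact set, on which $\|\cdot\|_E$ and $\|\cdot\|$ are uniformly comparable. There Theorem~\ref{t:main} applies.

(b) By \eqref{e:prufer} and compactness, the matrices $S_EA^E(w)S_E^{-1}$ are uniformly bounded for $E\ge E_-$. Their laws have weights bounded below, so they are $M$-regular for a single $M$. Apply Theorem~\ref{t:matrix}.

(c) We reproduce Kifer's example \cite{K}, a diagonal cocycle with rare swaps, along a sequence of energies. Let $w_0$ equal $1$ on an interval of length $a$, followed by $0$ on an interval of length $a'$. For $j\ge1$, let $w_j$ be zero on an interval of length $a_j$. All these lengths will lie in $[1,2]$.

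Put $k=\sqrt E$, $k'=\sqrt{E-1}$, and $\theta=\log(k/k')\ge1/(2E)$, where $E>1$. Suppose that, modulo $2\pi$,
\begin{equation}\label{e:phases}
k'a\equiv ka'\equiv ka_j\equiv\pi/2,\qquad ka_i\equiv0\quad(1\le i<j).
\end{equation}
In the coordinates $(k\psi,\psi')$, the transfer matrix of $w_0$ is then $-\diag(e^{-\theta},e^\theta)$. That of $w_j$ is a rotation through a right angle, and that of $w_i$ is the identity for $1\le i<j$.

We choose the lengths by nested intervals. At stage $j$ we have nondegenerate closed intervals for $a,a',a_1,\dots,a_j$, each of which starts out as $[1,2]$. Choose $E_j\ge j+1$ so large that \eqref{e:phases} has a solution in their interiors. Choose a multiple $n_j$ of $3$ with $n_j\ge\max(300,jE_j^2,2n_{j-1})$, where $n_0=0$. Now shrink the intervals around this solution, so that at $E=E_j$ the value of $\log\|\cdot\|_E$ on each word of length $n_j$ in $w_0,\dots,w_j$ varies by at most $1$. Finally, take lengths in the intersections of the intervals. Give $w_j$ probability $1/n_j$ for $j\ge1$, and give $w_0$ the remaining probability, which exceeds $0.99$.

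Fix $j$, and let $E=E_j$ and $n=n_j$. A block has index at least $j$ with probability at most $2/n$, and $(1-2/n)^n\ge1/10$. Consider two events for a word of length $n$.
\begin{itemize}
\item No index is $\ge j$, and at least $0.9n$ indices are $0$. By Markov's inequality this has probability at least $0.09$. On this event, $\log\|A_n^E\|_E\ge0.9n\theta-1$.
\item Exactly one index is $\ge j$, it equals $j$, and it occurs in the middle third of the word. This has probability at least $1/30$. The swap makes the two diagonal products partly cancel, so $\log\|A_n^E\|_E\le\frac23n\theta+1$.
\end{itemize}
Whatever the value of $L(E)$, it follows that
\[
\big|\log\|A_n^E\|_E-nL(E)\big|\ge\frac{n\theta}{10}-1\ge\frac{\sqrt{jn}}{20}-1
\]
with probability at least $1/30$. As $j\to\infty$, this rules out any uniform bound $Ce^{-c\eps^2n}$.
\end{proof}

The same blocks show that the rate in Theorem~\ref{t:main} is optimal. Fix $E>1$, choose lengths with $k'a\equiv ka'\equiv\pi/2$ and $ka_1\equiv0$, and give $w_0$ and $w_1$ probability $1/2$ each. Then $\theta^{-1}\log\|A_n^E\|$ is binomial with parameters $n$ and $1/2$, so the deviation rate has exact order $\eps^2$ as $\eps\to0$. In this example the two blocks do not commute under concatenation and $L(E)=\theta/2>0$. However, the transfer matrices at $E$ are diagonal, so $E$ is one of the energies excluded in \cite{B2}.

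\end{document}
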